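\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\E{\mathcal E}
\def\H{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Casimir attraction for Dirac operators with $\delta$-shells]{Casimir attraction without mirror symmetry for Dirac operators with $\delta$-shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sign of the Casimir interaction of a massless Dirac field for pairs of Lorentz scalar $\delta$-shells, including MIT bags, that are not mirror images of each other. A flat wall attracts every body, and two spherical bags attract each other at all distances. The interaction energy is negative for a ball and any smooth convex body, and for any two flat plates. The proofs rest on a relative trace formula and on sector estimates for the boundary operator in Kre\u{\i}n's resolvent formula.
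\end{abstract}

\maketitle

\section{Introduction}

Two uncharged bodies interact because they change the vacuum energy of the quantum fields around them. The sign of this Casimir interaction is hard to predict from the geometry. For the electromagnetic field, mirror images attract \cite{B07,KK06}, while other pairs of conductors can repel even if a plane separates them \cite{L10}. The general sign results for bosonic fields use that, at imaginary frequencies, the scattering operator of a body is self-adjoint and of one sign, see \cite{KK06,RKE10}. The underlying determinant formulas were established rigorously in \cite{HSW22,SW25}.

For the Dirac field the natural obstacle is an MIT bag \cite{C74}. It is the confining case $\tau=2$ of the operator formally given by
\begin{equation*}
A_\Gamma=-i\alpha\cdot\nabla+\tau\beta\,\delta_\Gamma ,\qquad \tau>0,
\end{equation*}
where $\Gamma\subset\RE^3$ is a surface, see Section~\ref{sec_delta}. Such $\delta$-shell operators were studied in \cite{AMV14,AMV15,BEHL19}, and their scattering theory in \cite{BHMP20}. Much less is known about the sign of the interaction here. The one-dimensional problem was solved in \cite{SJ04}. Teo derived determinant formulas and asymptotic expansions for spheres, cylinders and plates \cite{T15a,T15b}. Fern\'andez, Fosco and Hansen \cite{FFH25} used functional determinants to study the sign for two bodies related by a reflection. To our knowledge it has been open whether attraction persists for bodies of general shape once the mirror symmetry is dropped. The bosonic arguments do not carry over, because the scattering operator of a shell at imaginary frequency is accretive but in general not self-adjoint.

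In this paper we first show that the interaction energy $\E$ of two shells is the trace of a trace class operator, and that
\begin{equation*}
\E=-\frac1\pi\int_0^\infty\log\big|\det(1+T_1K_{12}T_2K_{21})\big|\,d\xi ,
\end{equation*}
where $T_j$ is the boundary operator of the $j$-th shell at the energy $i\xi$ and $K_{12}=K_{21}^*$ is the free propagator between the shells. Our first main result, Theorem~\ref{thm_wall}, settles the sign question when one of the two objects is a flat wall: the wall attracts every shell, whatever its shape, distance and positive strength. For two compact shells we bound the half-angle of a sector containing the numerical range of $T_j$ on incident fields. If the two half-angles add up to at most $\pi/2$, then $\E<0$. For a bag we control this angle by the algebraic identity satisfied by the Cauchy operator of a closed surface. Our second main result, Theorem~\ref{thm_negative}, gives $\E<0$ for a ball and an arbitrary smooth convex body, for two arbitrary flat plates, and for two weak convex shells. Theorem~\ref{thm_balls} shows that two spherical bags of any radii attract at every distance. Finally, Theorem~\ref{thm_far} gives the leading term at large distance for arbitrary shapes; the force is then attractive as soon as one of the shells is achiral.

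We do not decide the sign for every pair of bags. Remark~\ref{rem_open} describes what remains open.

Section~\ref{sec_prelim} contains a lemma on determinants, the basic properties of the boundary operators, and a bound for them on convex surfaces. In Section~\ref{sec_delta} we define $A_\Gamma$ and prove the trace formula and the sector estimates. The main results are proved in Section~\ref{sec_sign}.

\subsection*{Notations}
Scalar products are linear in the first entry. For a bounded operator $X$ we put $\re X=\frac12(X+X^*)$ and $\im X=\frac1{2i}(X-X^*)$. The trace norm is $\|\cdot\|_1$, and we use the standard properties of traces and Fredholm determinants from \cite{S05}. Functions take values in $\CO^4$ unless stated otherwise, and $\sigma$ is the surface measure. With the Pauli matrices $\sigma_j$, the Dirac matrices are $\alpha_j=\sigma_j\otimes\sigma_1$ and $\beta=1\otimes\sigma_3$. The units are $\hbar=c=1$.

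\section{Preliminaries}\label{sec_prelim}

\subsection{Sectorial operators}

Let $\kappa>0$. A bounded operator $X$ is called \emph{$\kappa$-sectorial} if $|\im(Xf,f)|\le\kappa\re(Xf,f)$ for all $f$, and \emph{strictly $\kappa$-sectorial} if this inequality is strict for $f\ne0$.

\begin{lemma}\label{lem_sector}
Let $X$ be $\kappa_1$-sectorial, let $W$ be $\kappa_2$-sectorial and of trace class, and let $\kappa_1\kappa_2\le1$. Then $\re\tr(XW)\ge0$. If $X$ is strictly $\kappa_1$-sectorial and $W\neq0$, then $|\det(1+XW)|>1$.
\end{lemma}

\begin{proof}
The operators $X_\pm=\re X\pm\kappa_1^{-1}\im X$ and $W_\pm=\re W\pm\kappa_1\im W$ are non-negative, and
\[
2\re\tr(XW)=\tr(X_+W_-)+\tr(X_-W_+)\ge0 .
\]
Under the additional assumptions, $X_\pm$ are injective and $W_++W_-\ne0$. Thus the trace is non-zero, and $XW$ has a non-zero eigenvalue by Lidskii's theorem. If $XWu=\lambda u$ with $\lambda u\ne0$, then $w=Wu\ne0$ and $0\neq(Xw,w)=\lambda\,\overline{(Wu,u)}$. Hence $|\arg\lambda|\le\arctan\kappa_1+\arctan\kappa_2\le\pi/2$, and so $|1+\lambda|>1$. The determinant is the product of these factors.
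\end{proof}

\subsection{The free Dirac operator and its boundary operators}

A \emph{shell} is a compact subset of positive area of a closed $C^\infty$-surface in $\RE^3$. Two examples are the boundary of a \emph{body}, by which we mean the closure of a bounded $C^\infty$-domain, and a \emph{plate}, by which we mean a compact subset of positive area of a plane. A \emph{wall} is a whole plane. Below, $\Gamma$ is a shell, a wall, or the disjoint union of a shell with a shell or a wall.

Let $A_0=-i\alpha\cdot\nabla$ on $H^1(\RE^3)$ and $R_z^0=(A_0-z)^{-1}$. For $\xi>0$ the kernel of $R^0_{i\xi}$ is $ik_\xi(x-y)\beta$, where
\begin{equation}\label{kernel}
k_\xi(x)=(\xi-\alpha\cdot\nabla)g_\xi(x)\,\beta=\Big(\frac{1+\xi|x|}{|x|^2}\,\alpha\cdot x+\xi\Big)\beta\,g_\xi(x),\qquad g_\xi(x)=\frac{e^{-\xi|x|}}{4\pi|x|}.
\end{equation}
Note that $k_\xi(-x)^*=k_\xi(x)$. Let $\gamma:H^1(\RE^3)\to L^2(\Gamma)$ be the trace map and put $\Phi_z=(\gamma R^0_{\bar z})^*$ for non-real $z$. Let $M_z$ be the principal value operator in $L^2(\Gamma)$ with the kernel of $R_z^0$. Then $M_z$ is bounded, $M_z^*=M_{\bar z}$, and
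\begin{equation}\label{weyl}
\Phi_z-\Phi_w=(z-w)R_z^0\Phi_w,\qquad M_z-M_w=(z-w)\Phi_{\bar z}^*\Phi_w .
\end{equation}
If $\Gamma$ bounds a body with outer unit normal $\nu$, the interior and exterior traces of $\Phi_z\varphi$ are $M_z\varphi\mp\frac i2(\alpha\cdot\nu)\varphi$. For closed surfaces these facts can be found in \cite{AMV14,BEHL19,BHMP20}; the positive mass used there plays no role for non-real $z$. Boundedness and \eqref{weyl} pass to subsets by compression, and for a wall they follow by Fourier transformation.

We write
\begin{equation}\label{defK}
M_{i\xi}=iK\beta,\qquad L=2K ,
\end{equation}
and usually omit the dependence on $\xi$. Thus $K$ is the bounded \emph{self-adjoint} operator with kernel $k_\xi(x-y)$. The operator $\Phi_{\pm i\xi}^*\Phi_{\pm i\xi}$ has the kernel $g_\xi(x-y)$, so Schur's test gives
\begin{equation}\label{phi}
\|\Phi_{\pm i\xi}\|^2\le C/\xi .
\end{equation}

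For the wall $\{x_3=0\}$, the Fourier transform of $g_\xi$ in $(x_1,x_2)$ is $e^{-\omega|x_3|}/(2\omega)$, where $\omega=(|p|^2+\xi^2)^{1/2}$. Hence $L$ is the Fourier multiplier
\begin{equation}\label{flat}
\ell(p)=\omega^{-1}(\xi-i\alpha_1p_1-i\alpha_2p_2)\beta,\qquad \ell=\ell^*=\ell^{-1},
\end{equation}
and for $x_3>0$ the transform of $k_\xi$ is $\frac12(\ell+\alpha_3\beta)e^{-\omega x_3}$.

The next lemma is the identity $-4(M_z\,\alpha\cdot\nu)^2=1$ of \cite{AMV14,AMV15} in our notation.

\begin{lemma}\label{lem_cauchy}
Let $\Gamma$ bound a body and put $n=i\beta\,\alpha\cdot\nu$ and $C=iLn$. Then $n=n^*=n^{-1}$, $C^2=1$, and
\begin{equation}\label{inv}
nLn=-L^{-1}.
\end{equation}
The trace of every smooth solution of $(A_0-i\xi)f=0$ on the body belongs to $\H:=\ker(C-1)$.
\end{lemma}

\begin{proof}
We have $C=2iM_{i\xi}\,\alpha\cdot\nu$. So the interior and exterior traces of $\Phi_{i\xi}(i\alpha\cdot\nu\,\varphi)$ are $\frac12(C\pm1)\varphi$. If $f$ is a smooth solution on the body, extended by zero, then $(A_0-i\xi)f=i\alpha\cdot\nu f\,\delta_\Gamma$, that is, $f=\Phi_{i\xi}(i\alpha\cdot\nu f|_\Gamma)$. Its exterior trace vanishes, so $f|_\Gamma\in\H$. Applied to $\Phi_{i\xi}(i\alpha\cdot\nu\,\varphi)$ with smooth $\varphi$, this gives $(C-1)(C+1)=0$, which is \eqref{inv}.
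\end{proof}

For a shell that is not the boundary of a body we put $\H=L^2(\Gamma)$. If $\Gamma=\Gamma_1\cup\Gamma_2$, we denote the off-diagonal blocks of $K$ by $K_{12}$ and $K_{21}=K_{12}^*$. They are non-zero because $k_\xi$ vanishes nowhere.

\begin{lemma}\label{lem_off}
Let $\Gamma_1$ be a shell and let $\Gamma_2$ be a shell or a wall disjoint from it. Then $\|K_{12}\|_1\le Ce^{-\delta\xi}$ for some $C,\delta>0$ and all $\xi>0$. In the trace norm, $K_{12}$ is continuously differentiable with respect to $\xi>0$ and to translations of $\Gamma_1$. The derivatives with respect to translations satisfy the same bound, locally uniformly.
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(\RE^3\setminus\Gamma_2)$ with $\chi=1$ near $\Gamma_1$. Every $x$-derivative of $\chi(x)k_\xi(x-y)$ is bounded by $Ce^{-\delta\xi}(1+|y|)^{-2}$ for $y\in\Gamma_2$. So this kernel maps $L^2(\Gamma_2)$ into $H_0^5(B)$, for a fixed ball $B$, with norm at most $Ce^{-\delta\xi}$. The embedding of $H^5_0(B)$ into $H_0^1(B)$ is of trace class, and we compose it with the trace on $\Gamma_1$. The derivatives are treated in the same way.
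\end{proof}

\subsection{Auxiliary estimates on convex surfaces}

We need a bound for $L$ that does not depend on the convex body or on $\xi$. It is obtained from plane sections. We claim no novelty for the planar estimate below and include a proof for completeness. It combines Cotlar's identity with C.~Neumann's observation that the double layer kernel of a convex curve is non-negative, which is also the starting point of \cite{CP17}.

\begin{lemma}\label{lem_plane}
Let $\Sigma\subset\CO$ be a smooth closed convex curve. Then the operator
\[
\mathcal Ca(z)=\frac1\pi\,\mathrm{p.v.}\!\int_\Sigma\frac{a(w)}{z-w}\,ds(w)
\]
has norm at most $1+\sqrt2$ in $L^2(\Sigma;\CO)$.
\end{lemma}

\begin{proof}
Let $t$ be the positively oriented unit tangent. The Cauchy integral of $a$ has the boundary values $\mathcal Ca\mp i\bar ta$. A product of two Cauchy integrals is the Cauchy integral of its jump. For smooth $a,b$ this gives
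\begin{equation}\label{cotlar}
\mathcal C(a\,\mathcal Cb+b\,\mathcal Ca)=\mathcal Ca\,\mathcal Cb-\bar t^2ab .
\end{equation}
For real $h$ put $\mathcal Nh=\im(t\,\mathcal Ch)$. The kernel of $\mathcal N$ is $\nu(z)\cdot(z-w)/(\pi|z-w|^2)$. It is non-negative and its integral over $z$ equals one, so $\|\mathcal Nh\|_{L^1}\le\|h\|_{L^1}$.

Assume that $\mu=\|\mathcal C\|>1$. Since $\mathcal C^*\mathcal C-1$ is smoothing, there is a smooth $a\ne0$ with $\mathcal C^*\mathcal Ca=\mu^2a$. As $\mathcal C^*h=-\overline{\mathcal C\bar h}$, the function $b=\mu^{-1}\overline{\mathcal Ca}$ satisfies
\begin{equation}\label{pair}
\mathcal Ca=\mu\bar b,\qquad \mathcal Cb=-\mu\bar a .
\end{equation}
By \eqref{cotlar} we get $\mu\,\mathcal C(|b|^2-|a|^2)=-\mu^2\bar a\bar b-\bar t^2ab$. Therefore $\mathcal N(|b|^2-|a|^2)=(\mu-\mu^{-1})\im(\bar tab)$, and
\begin{equation}\label{L1}
\frac{\mu-\mu^{-1}}2\int_\Sigma|2\im(\bar tab)|\,ds\le\int_\Sigma\big||b|^2-|a|^2\big|\,ds .
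\end{equation}
The system \eqref{pair} is invariant under the action of $SU(2)$ on $(a,b)$, so we may average \eqref{L1} over this group. On the unit sphere of $\CO^2$, both $2\im(\bar tab)$ and $|b|^2-|a|^2$ are uniformly distributed in $[-1,1]$. Hence both integrands have the average $\frac12(|a|^2+|b|^2)$, and $\mu-\mu^{-1}\le2$.
\end{proof}

\begin{proposition}\label{prop_convex}
If $\Gamma$ bounds a convex body, then $\|L\|\le\frac\pi2(1+\sqrt2)+4<8$ for all $\xi>0$.
\end{proposition}

\begin{proof}
We first treat the operator $L_0$ with kernel $2k_0(x-y)$, by a variant of the method of rotations. For smooth $\varphi$ the kernel is odd, so $(L_0\varphi,\varphi)=\iint F\,d\sigma\,d\sigma$ with the integrable function
\[
F(x,y)=\big(k_0(x-y)\varphi(y),\varphi(x)\big)-\big(k_0(x-y)\varphi(x),\varphi(y)\big).
\]
For a unit vector $N$ and $q\in\RE$ let $\Sigma_{N,q}=\Gamma\cap\{x\cdot N=q\}$ and $\theta(x)=|N\times\nu(x)|$. Denote the mean over $N$ by $\langle\cdot\rangle$. The coarea formula and $\langle\delta((x-y)\cdot N)\rangle=1/(2|x-y|)$ give the kinematic formula (cf.\ \cite{Z90})
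\[
\iint F\,d\sigma\,d\sigma=\Big\langle\int_\RE\iint_{\Sigma_{N,q}^2}\frac{2|x-y|\,F(x,y)}{\theta(x)\theta(y)}\,ds\,ds\,dq\Big\rangle .
\]
Almost every non-empty section is a smooth convex curve on which $\theta>0$. The inner double integral is the quadratic form, evaluated at $\varphi/\theta$, of the operator with kernel $\alpha\cdot(x-y)\beta/(\pi|x-y|^2)$. In a complex coordinate $z$ on the plane, $\alpha\cdot x$ is unitarily equivalent to two copies of $\left(\begin{smallmatrix}0&\bar z\\ z&0\end{smallmatrix}\right)$. So this operator has the norm $\|\mathcal C\|$. Lemma~\ref{lem_plane}, the coarea formula and $\langle1/\theta\rangle=\pi/2$ yield
\[
|(L_0\varphi,\varphi)|\le(1+\sqrt2)\Big\langle\int_\Gamma\frac{|\varphi|^2}{\theta}\,d\sigma\Big\rangle=\frac\pi2(1+\sqrt2)\|\varphi\|^2 .
\]

By \eqref{kernel} we have $2k_\xi=2m\,k_0+2\xi g_\xi\beta$ with $m(x)=(1+\xi|x|)e^{-\xi|x|}$. The Fourier transform of $m$ is a positive multiple of $(|p|^2+\xi^2)^{-3}$, and $m(0)=1$. Hence the first term defines an average of the operators $e^{ip\cdot x}L_0e^{-ip\cdot x}$, and its norm is at most $\|L_0\|$. Surface area is monotone on convex sets, so the part of $\Gamma$ in a ball of radius $r$ has area at most $4\pi r^2$. Since $g_\xi$ is radially decreasing, this gives $\int_\Gamma g_\xi(x-y)\,d\sigma(y)\le2/\xi$. By Schur's test the second term contributes at most $4$.
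\end{proof}

\section{Dirac operators with Lorentz scalar $\delta$-shell interactions}\label{sec_delta}

Let $\tau>0$. If $\Gamma=\Gamma_1\cup\Gamma_2$, then $\tau$ may take different values $\tau_j$ on the two parts. Since $K$ is self-adjoint, the operator
\begin{equation}\label{defT}
T=(\tau^{-1}+iK)^{-1}
\end{equation}
exists, $\|T\|\le\max\tau$, and $\re(Tf,f)=\|\tau^{-1/2}Tf\|^2$. By \eqref{defK}, $\Lambda_z=(\tau^{-1}\beta+M_z)^{-1}$ exists for $z\in i\RE\setminus\{0\}$, with $\Lambda_{i\xi}=\beta T=\Lambda_{-i\xi}^*$. We define $A_\Gamma$ by Kre\u{\i}n's formula, as in \cite{P01} and \cite[Section 3]{BHMP20}:
\begin{equation}\label{krein}
(A_\Gamma-z)^{-1}=R_z^0-\Phi_z\Lambda_z\Phi_{\bar z}^* .
\end{equation}
By \eqref{weyl} the right hand side satisfies the resolvent identity, and its adjoint is obtained by replacing $z$ by $\bar z$. It is injective, because $R_z^0h=\Phi_z\varphi$ implies $h=\varphi\delta_\Gamma$ and so $h=0$. Hence \eqref{krein} defines a self-adjoint operator, whose domain contains $C_0^\infty(\RE^3\setminus\Gamma)$.

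In the sense of distributions $A_\Gamma f=A_0f+\tau\beta f\delta_\Gamma$, where $f$ on $\Gamma$ is the mean of the two lateral traces. For $\tau=2$ this says that $f$ satisfies the MIT bag condition on both sides of the surface, and we then call the shell a \emph{bag}.

The vacuum energy of a Dirac field with Hamiltonian $A$ is formally $-\frac12\tr|A|$. The next proposition gives a meaning to the interaction energy of two shells. It is the counterpart of the relative trace formulas in \cite{HSW22,SW25}; for spheres the determinant appears in \cite{T15a}. We write $T_j$ for the operator \eqref{defT} of $\Gamma_j$ alone.

\begin{proposition}\label{prop_trace}
Let $\Gamma_1$ be a shell and let $\Gamma_2$ be a shell or a wall disjoint from it. The operator $|A_{\Gamma_1\cup\Gamma_2}|-|A_{\Gamma_1}|-|A_{\Gamma_2}|+|A_0|$, defined on $C_0^\infty(\RE^3\setminus(\Gamma_1\cup\Gamma_2))$, extends to a trace class operator $D$, and
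\begin{equation}\label{energy}
\E:=-\frac12\tr D=-\frac1\pi\int_0^\infty\Xi(\xi)\,d\xi,\qquad \Xi=\log\big|\det(1+T_1K_{12}T_2K_{21})\big| .
\end{equation}
The energy $\E$ is continuously differentiable with respect to translations of $\Gamma_1$, and \eqref{energy} may be differentiated under the integral.
\end{proposition}

\begin{proof}
Put $W=K_{12}T_2K_{21}$. Since $\re W\ge0$, the operator $U=(T_1^{-1}+W)^{-1}$ exists and $\|U\|\le\tau_1$. Moreover $(1+T_1W)^{-1}=1-UW$. Hence $|\Xi|\le\tau_1\|W\|_1$, and $\partial\Xi=\re\tr(U\partial W)$ for a derivative with respect to a translation. By Lemma~\ref{lem_off} both are $O(e^{-\delta\xi})$ on $(0,\infty)$.

Let $R_z^{\rm rel}$ be the combination of the four resolvents with the same signs as in $D$. Split $M_z=M^{\rm d}_z+M_z^{\rm o}$ into its diagonal and off-diagonal parts and put $\Lambda_z^{\rm d}=(\tau^{-1}\beta+M_z^{\rm d})^{-1}$. By \eqref{krein},
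\[
R_z^{\rm rel}=-\Phi_z(\Lambda_z-\Lambda_z^{\rm d})\Phi_{\bar z}^*=\Phi_z\Lambda_zM_z^{\rm o}\Lambda_z^{\rm d}\Phi_{\bar z}^* .
\]
So $\|R^{\rm rel}_{i\xi}\|_1\le C\xi^{-1}e^{-\delta\xi}$ by \eqref{phi} and Lemma~\ref{lem_off}. For a self-adjoint operator $A$ and $f$ in its domain we have $|A|f=\frac2\pi\int_0^\infty(1-\xi\im(A-i\xi)^{-1})f\,d\xi$. Therefore
\[
D=-\frac2\pi\int_0^\infty\xi\,\im R_{i\xi}^{\rm rel}\,d\xi ,
\]
and the integral converges in the trace norm.

By \eqref{weyl}, $\Phi_{\bar z}^*\Phi_z=M_z'$. The trace class operator $\Lambda_z^{\rm d}(M_z^{\rm o})'$ is off-diagonal and has trace zero. Thus
\[
\tr R_z^{\rm rel}=-\tr\big(\Lambda_zM_z'-\Lambda_z^{\rm d}(M_z^{\rm d})'\big)=-\partial_z\log\det(1+\Lambda_z^{\rm d}M_z^{\rm o}).
\]
At $z=i\xi$ the last determinant equals $\det(1+T_1W)$, by \eqref{defK} and the Schur complement formula. Hence $\im\tr R^{\rm rel}_{i\xi}=\Xi'(\xi)$, and an integration by parts gives $\tr D=\frac2\pi\int_0^\infty\Xi\,d\xi$.
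\end{proof}

The sign of $\Xi$ is governed by the numerical range of $T$ on incident fields.

\begin{definition}
Let $\widehat T$ be the compression of $T$ to $\H$. A shell of strength $\tau$ is \emph{of type $\kappa$} if $\widehat T$ is strictly $\kappa$-sectorial for every $\xi>0$.
\end{definition}

Since $\im T=-\tau K\re T$, a shell is of type $\kappa$ whenever $\tau\|K\|<\kappa$ for all $\xi$. For the boundary of a body the identity \eqref{inv} improves this bound by more than a factor of two. The number $\frac12\|L-L^{-1}\|=\frac12\|Ln+nL\|$ in the next lemma is the norm of the analogue of the Kerzman--Stein operator \cite{KS78}.

\begin{lemma}\label{lem_bag}
Let $\Gamma$ bound a body, let $\tau=2$ and $f\in\H$. Then the following holds.
\begin{itemize}
\item[$(i)$] $|\im(Tf,f)|\le\frac12\|L-L^{-1}\|\re(Tf,f)$, and $\|L-L^{-1}\|<\|L\|$.
\item[$(ii)$] $nTf=Tf$ and $Tf-f\in\ker(C+1)$.
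\end{itemize}
\end{lemma}

\begin{proof}
We have $T=2(1+iL)^{-1}$, and $Cf=f$ means $nf=-iL^{-1}f$. By \eqref{inv}, $n\phi(L)n=\phi(-L^{-1})$ for every continuous function $\phi$.

$(i)$ It follows that $(\phi(L)f,f)=(\phi(-L^{-1})nf,nf)=(\phi(-L^{-1})L^{-2}f,f)$. We take $\phi(\mu)=\mu/(1+\mu^2)$ and average the two sides. This gives
\[
\im(Tf,f)=-\big((L-L^{-1})(1+L^2)^{-1}f,f\big),\qquad \re(Tf,f)=2\big((1+L^2)^{-1}f,f\big),
\]
and the first claim follows. The spectrum of $L$ is invariant under $\mu\mapsto-1/\mu$, so $\|L-L^{-1}\|=\|L\|-\|L\|^{-1}$.

$(ii)$ For $h=Tf$ we find $nh=2(1-iL^{-1})^{-1}(-iL^{-1})f=h$. Hence $f=\frac12(1+iL)h=\frac12(1+C)h$ and $h-f=\frac12(1-C)h$.
\end{proof}

For spheres we also need to know how $T$ varies with the radius.

\begin{lemma}\label{lem_ball}
Let $S_r$ be concentric spheres with $\tau=2$. Let $f$ solve $(A_0-i\xi)f=0$ near the closed ball of radius $r_0$, and put $t_f(r)=(Tf|_{S_r},f|_{S_r})$ for $0<r\le r_0$. Then $t_f(r)-t_f(r')$ belongs to the sector $\{|\im z|\le\frac15\re z\}$ for $r'<r$. Moreover, every spherical bag is of type $1/5$.
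\end{lemma}

\begin{proof}
We use the partial wave decomposition \cite[Section 4.6]{T92}. The space $L^2(S_r)$ is the orthogonal sum of the two-dimensional spaces of spinors $r^{-1}(G\,\Omega_{j,m},\,iF\,\Omega_{-j,m})$, where $j\in\mathbb Z\setminus\{0\}$ is the spin-orbit quantum number. These spaces are invariant under $K$ and $n$. The norm is $(|G|^2+|F|^2)^{1/2}$, and $n$ exchanges $G$ and $F$. The radial equations are $G'=-jG/r+i\xi F$ and $F'=jF/r-i\xi G$. For the components $u_\pm=(G\pm F)/\sqrt2$ in the eigenspaces of $n$ they read
\begin{equation}\label{radial}
u_+'=-wu_-,\qquad u_-'=-\bar wu_+,\qquad w=j/r+i\xi .
\end{equation}
Let $u$ be the solution that is regular at zero and let $v$ be the solution that decays at infinity. Their values at $r$ span $\ker(C-1)$ and $\ker(C+1)$ in the given partial wave. The system is invariant under $(u_+,u_-)\mapsto(\bar u_-,\bar u_+)$, so we may assume $u_-=\bar u_+$ and $v_-=\bar v_+$. Then $v_\pm$ have no zeros, and the Wronskian $\mathcal W=u_+v_--u_-v_+$ is a non-zero imaginary constant.

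By Lemma~\ref{lem_bag}~$(ii)$, $Tu=u-(u_-/v_-)v=(\mathcal W/v_-,0)$. Hence $t(r):=(Tu,u)=\mathcal Wu_-/v_-$, and \eqref{radial} gives
\[
t'=|\mathcal W|^2\,\bar w/\bar v_+^2 .
\]
So $\delta=2\arg v_+-\arg w$ is an argument of $t'$, and $v_+'/v_+=-|w|e^{-i\delta}$. Since $v_+$ is $e^{-\xi r}$ times a polynomial in $1/r$, we have $v_+'/v_+\to-\xi$ as $r\to\infty$. Thus we can choose the branch with $\delta\to0$. Now
\[
\delta'=2|w|\sin\delta-(\arg w)',\qquad \frac{|(\arg w)'|}{2|w|}=\frac{|j|\,\xi r}{2(j^2+\xi^2r^2)^{3/2}}\le\frac1{\sqrt{27}} .
\]
Put $\delta_0=\arctan\frac15$, so that $\sin\delta_0=1/\sqrt{26}$. At a point where $\delta=\pm\delta_0$ we have $\pm\delta'>0$. Hence there is no largest $r$ with $|\delta|=\delta_0$, and $|\delta|<\delta_0$ for all $r>0$.

Thus $t'$ lies in the open sector $\{|\im z|<\frac15\re z\}$. So does $t(r)=\int_0^rt'$, because $|t|\le2|u|^2\to0$ as $r\to0$. Both claims follow by summing over the partial waves, since the coefficients of $f$ with respect to the regular solutions do not depend on $r$.
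\end{proof}

\begin{proposition}\label{prop_types}
The following assertions are true.
\begin{itemize}
\item[$(i)$] A spherical bag is of type $1/5$.
\item[$(ii)$] The boundary of a convex body is of type $4$ if $\tau=2$, and of type $1$ if $\tau\le1/4$.
\item[$(iii)$] A plate is of type $1$ if $\tau\le2$.
\end{itemize}
\end{proposition}

\begin{proof}
Item $(i)$ is contained in Lemma~\ref{lem_ball}. Item $(ii)$ follows from Proposition~\ref{prop_convex}, together with Lemma~\ref{lem_bag}~$(i)$ if $\tau=2$ and with $\tau\|K\|<1$ if $\tau\le1/4$.

$(iii)$ We have $\re T\pm\im T=(1\mp\frac\tau2L)\re T$, and the two factors commute. The operator $L$ is a compression of the involution \eqref{flat}, so $\|L\|\le1$. It remains to see that $\pm1$ are not eigenvalues of $L$. If $Lh=\pm h$ with $h\ne0$, then equality of norms forces $\ell\widehat h=\pm\widehat h$. As $\widehat h$ is entire, $\omega(p)$ would be a quotient of entire functions. This is impossible, because $\omega^2=p_1^2+p_2^2+\xi^2$ has simple zeros in $\CO^2$.
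\end{proof}

\section{The sign of the Casimir interaction}\label{sec_sign}

We begin with the wall, for which no assumption on the other shell is needed.

\begin{theorem}\label{thm_wall}
Let $\Gamma\subset\{x_3>0\}$ be any shell and let $\tau_1,\tau_2>0$. For $d>0$ let $\E(d)$ be the interaction energy of $\Gamma+de_3$ and the wall $\{x_3=0\}$. Then
\[
\E(d)<0,\qquad \E'(d)>0,\qquad \lim_{d\to\infty}\E(d)=0 .
\]
Thus the force on the shell points towards the wall at every distance.
\end{theorem}

\begin{proof}
By \eqref{flat}, $T_2=c\,(1-\frac i2\tau_2\ell)$ with $c=4\tau_2/(4+\tau_2^2)>0$. The matrix $a=\alpha_3\beta$ satisfies $a^*=-a$, $a^2=-1$ and $a\ell=-\ell a$. Hence
\[
(\ell+a)\,\ell\,(\ell+a)^*=(1+a\ell)(\ell-a)=\ell-a\ell a=0 .
\]
The formula after \eqref{flat} shows that $K_{12}$ contains the right factor $(\ell+a)e^{-d\omega}$. Therefore $K_{12}\ell K_{21}=0$, and $K_{12}=Be^{-d\omega}$, where $B$ is the trace class operator $K_{12}$ for $d=0$. We obtain
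\[
\Xi=\log|\det(1+N)|,\qquad N=c\,e^{-d\omega}B^*T_1Be^{-d\omega}.
\]
Here $\re N\ge0$, $N\ne0$, and $\partial_dN=-\omega N-N\omega$ in the trace norm. Consequently
\[
\partial_d\Xi=-2\tr\big(\omega^{1/2}\re\big[N(1+N)^{-1}\big]\omega^{1/2}\big).
\]
For $h=(1+N)u$ we have $\re(N(1+N)^{-1}h,h)=\re(Nu,u)+\|Nu\|^2$. So the operator in the trace is non-negative and non-zero, and $\partial_d\Xi<0$ for every $\xi>0$. Since $\omega\ge\xi$, we also have $\Xi\to0$ as $d\to\infty$, and thus $\Xi>0$. The claims follow from \eqref{energy} and monotone convergence.
\end{proof}

From now on both shells are compact and disjoint. If one of them bounds a body, we assume that the other lies outside this body.

\begin{theorem}\label{thm_negative}
If $\Gamma_1$ and $\Gamma_2$ are of types $\kappa_1$ and $\kappa_2$ with $\kappa_1\kappa_2\le1$, then $\E<0$. In particular, $\E<0$ for all sizes, positions and orientations in each of the following cases.
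\begin{itemize}
\item[$(i)$] A spherical bag and a bag bounding a convex body.
\item[$(ii)$] A spherical bag and a plate with $\tau\le2$.
\item[$(iii)$] Two plates with $\tau_1,\tau_2\le2$.
\item[$(iv)$] The boundaries of two convex bodies with $\tau_1,\tau_2\le1/4$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $P_j$ be the orthogonal projection onto the space $\H_j$ of $\Gamma_j$. The function $K_{12}\varphi$ is the restriction to $\Gamma_1$ of $-i\Phi_{i\xi}(\beta\varphi)$, which solves $(A_0-i\xi)f=0$ away from $\Gamma_2$. By Lemma~\ref{lem_cauchy}, $K_{12}=P_1K_{12}$. In the same way $K_{21}=P_2K_{21}$, and so $K_{12}=P_1K_{12}P_2$. Hence
\[
\Xi=\log\big|\det\nolimits_{\H_1}(1+\widehat T_1W)\big|,\qquad W=K_{12}\widehat T_2K_{21}.
\]
The operator $W$ is $\kappa_2$-sectorial and non-zero. Lemma~\ref{lem_sector} gives $\Xi(\xi)>0$ for all $\xi>0$, and $\E<0$ by \eqref{energy}. The special cases follow from Proposition~\ref{prop_types}.
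\end{proof}

For two balls we can pass from the energy to the force.

\begin{theorem}\label{thm_balls}
Let $\E(r_1,r_2,R)$ be the interaction energy of two spherical bags with radii $r_1,r_2$ whose centres have the distance $R>r_1+r_2$. Then
\[
\partial_R\E\ge|\E|/R>0 .
\]
\end{theorem}

\begin{proof}
We first show that $\Xi$ is non-decreasing in $r_1$ when the centres are fixed. Let $X(r_1)=K_{21}T_1K_{12}$, acting in $\H_2$, so that $\Xi=\log|\det(1+\widehat T_2X)|$. After rescaling $\Gamma_1$ to the unit sphere we see that $X$ is continuously differentiable in the trace norm. For $h\in\H_2$ we have $(Xh,h)=t_f(r_1)$ with $f=-i\Phi_{i\xi}(\beta h)$, which does not depend on $r_1$. By Lemma~\ref{lem_ball}, both $X$ and $X'$ are $\frac15$-sectorial. Moreover
\[
\partial_{r_1}\Xi=\re\tr(YX'),\qquad Y=(1+\widehat T_2X)^{-1}\widehat T_2 .
\]
For $y=Yh$ and $u=h-Xy$ we have $y=\widehat T_2u$, and so $(Yh,h)=(\widehat T_2u,u)+\overline{(Xy,y)}$. Thus $Y$ is $\frac15$-sectorial as well, and Lemma~\ref{lem_sector} yields $\partial_{r_1}\Xi\ge0$.

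By symmetry and Theorem~\ref{thm_negative}, $|\E|=-\E$ is non-decreasing in both radii. Dilating the configuration by a factor $\lambda$ divides $\E$ by $\lambda$. For $R'>R$ and $\lambda=R/R'$ we get
\[
|\E(r_1,r_2,R')|=\lambda\,|\E(\lambda r_1,\lambda r_2,R)|\le\lambda\,|\E(r_1,r_2,R)| .
\]
So $R|\E|$ is non-increasing in $R$, which is the claim.
\end{proof}

Finally we consider arbitrary shells at large distance. At $\xi=0$ we have $K=H\otimes\sigma_2$, where $H$ is the self-adjoint operator in $L^2(\Gamma;\CO^2)$ with the kernel
\[
-\frac{i}{4\pi|x-y|^3}\sum_{j=1}^3(x_j-y_j)\sigma_j .
\]
For a constant unit vector $\chi\in\CO^2$ put
\[
a=\tau^{-1}\big((\tau^{-2}+H^2)^{-1}\chi,\chi\big)>0,\qquad b=\big(H(\tau^{-2}+H^2)^{-1}\chi,\chi\big).
\]
The operator $H$ commutes with the antiunitary map $\varphi\mapsto\sigma_2\bar\varphi$. A Hermitian $2\times2$ matrix with this property is a multiple of the identity, so $a$ and $b$ do not depend on $\chi$. Rigid motions of $\Gamma$ leave $a$ and $b$ unchanged, while the map $x\mapsto-x$ changes the signs of $H$ and $b$. Hence $b=0$ if $\Gamma$ is \emph{achiral}, that is, if a rigid motion takes it to its mirror image.

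\begin{theorem}\label{thm_far}
Let $\Gamma_1,\Gamma_2$ be any shells with strengths $\tau_1,\tau_2>0$ and let $e$ be a unit vector. As $R\to\infty$, the interaction energy of $\Gamma_1+Re$ and $\Gamma_2$ satisfies
\[
\E(R)=-\frac{3a_1a_2-2b_1b_2}{8\pi^3R^5}+O(R^{-6}),\qquad \E'(R)=\frac{5(3a_1a_2-2b_1b_2)}{8\pi^3R^6}+O(R^{-7}).
\]
In particular, an achiral shell attracts every shell at large distances.
\end{theorem}

\begin{proof}
Let $J_j:\CO^4\to L^2(\Gamma_j)$ be the embedding of the constants and put $k=k_\xi(Re)$. The proof of Lemma~\ref{lem_off} shows that, for large $R$ and all $\xi>0$,
\[
\|k\|\le CR^{-2}e^{-\xi R/2},\qquad \|K_{12}-J_1kJ_2^*\|_1\le CR^{-3}e^{-\xi R/2}.
\]
Since $|k_\xi(x)-k_0(x)|\le C\xi/|x|$, we also have $\|T_j(\xi)-T_j(0)\|\le C\xi$. With $\rho=1\otimes\sigma_2$, the definitions give $J_j^*T_j(0)J_j=a_j-ib_j\rho$. Therefore
\[
\Xi=\re\tr\big[(a_1-ib_1\rho)\,k\,(a_2-ib_2\rho)\,k^*\big]+O(R^{-5}e^{-\xi R/2}).
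\]
Put $s=\xi R$. Then $k=(4\pi R^2)^{-1}e^{-s}\big((s+1)\,\alpha\cdot e\,\beta+s\beta\big)$. The matrix $\rho$ commutes with $\alpha\cdot e\,\beta$ and anticommutes with $\beta$. Terms that are linear in $\alpha\cdot e$ have trace zero, and so the trace above equals
\[
\frac{e^{-2s}}{4\pi^2R^4}\Big(a_1a_2\big((s+1)^2+s^2\big)-b_1b_2\big((s+1)^2-s^2\big)\Big).
\]
The two polynomials have the integrals $3/2$ and $1$ against $e^{-2s}ds$. Now \eqref{energy} gives the first formula.

For the second formula we use $\partial_R\Xi=\re\tr(U\partial_RW)$ from the proof of Proposition~\ref{prop_trace}, where $U=T_1+O(\|W\|)$. The two estimates for $k$ and $K_{12}$ remain valid after differentiation in $R$ at fixed $\xi$, with one more factor $R^{-1}$. Hence the expansion of $\Xi$ can be differentiated, with the remainder $O(R^{-6}e^{-\xi R/2})$.
\end{proof}

\begin{remark}\label{rem_open}
{\rm (i)} We have not shown that $\E<0$ for every pair of bags. By Theorem~\ref{thm_far}, a single bag with $2b^2>3a^2$ would give a counterexample, since two distant copies of it would repel. We do not know whether such a bag exists.

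{\rm (ii)} For two convex bags, Lemma~\ref{lem_bag} and Theorem~\ref{thm_negative} give $\E<0$ whenever $\|L\|<1+\sqrt2$ on both surfaces for all $\xi>0$. Proposition~\ref{prop_convex} does not reach this constant.

{\rm (iii)} Theorem~\ref{thm_negative} says that positive work is needed to separate the two objects. Unlike Theorems~\ref{thm_wall} and~\ref{thm_balls}, it does not give the direction of the force at each position.
\end{remark}

\end{document}
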